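\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newcommand{\Om}{\Omega}
\newcommand{\intO}{\int_\Omega}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]

\begin{document}
\title{The optimal smallness condition for the higher-dimensional Keller-Segel system with a large initial signal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract} We study the Neumann problem for
\[
u_t=\Delta u-\nabla\cdot(u\nabla v),\qquad v_t=\Delta v-v+u \tag{$\star$}
\]
in a smooth bounded domain $\Om\subset\R^n$, $n\ge2$. We show that there is $\eps_0>0$ such that the single condition
\[
\|u_0\|_{L^{n/2}(\Om)}\big(1+\|\nabla v_0\|_{L^n(\Om)}\big)^{n-2}\le\eps_0
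\]
implies global existence, boundedness and exponential convergence to the constant steady state. The initial signal may thus be arbitrarily large. The norm of $u_0$ can also be weakened to the critical Morrey norm. For $n\ge3$ the condition is optimal up to the value of $\eps_0$, in every domain and for every bound on the signal: with a larger constant it admits unbounded solutions, and in a ball these blow up in finite time. For bounded rotational sensitivities we prove boundedness and convergence with the power $2(n-2)$. In dimension two, small mass alone is therefore sufficient.

\section{Introduction}

This paper concerns the problem
\begin{equation}\label{a}
\left\{\begin{array}{ll}
u_t=\Delta u-\nabla\cdot(uS(u,v,x)\nabla v),&(x,t)\in\Om\times(0,T),\\[2pt]
v_t=\Delta v-v+u,&(x,t)\in\Om\times(0,T),\\[2pt]
(\nabla u-uS(u,v,x)\nabla v)\cdot\nu=\nabla v\cdot\nu=0,&(x,t)\in\pa\Om\times(0,T),\\[2pt]
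u(x,0)=u_0(x),\quad v(x,0)=v_0(x),&x\in\Om,
\end{array}\right.
\end{equation}
in a smooth bounded domain $\Om\subset\R^n$, $n\ge2$, with outer normal $\nu$. We always assume that
\begin{gather}
S\in C^2([0,\infty)^2\times\bar\Om;\R^{n\times n}),\qquad |S|\le C_S,\label{S}\\
0\le u_0\in C^0(\bar\Om),\qquad 0\le v_0\in W^{1,\sigma}(\Om)\ \text{ for some }\sigma\in(n,\infty).\label{data}
\end{gather}

Here $u$ is the density of cells which produce a signal $v$ and respond to its gradient. When $S$ is the identity we obtain the model $(\star)$ of Keller and Segel \cite{KS}. General matrices allow for a rotational component of the motion.

For $(\star)$ with $n=2$, solutions with $\intO u_0<4\pi$ are bounded whatever $v_0$ is \cite{NSY}. For $n\ge3$, radial solutions of any positive mass may blow up \cite{W10,W13}; see \cite{LZ} for a recent criterion. Smallness must then be imposed in stronger norms. Winkler \cite{W10} proved boundedness and convergence when $(u_0,\nabla v_0)$ is small in $L^{q}\times L^{r}$ with $q>\frac n2$ and $r>n$. Cao \cite{Cao} reached the scaling invariant space $L^{n/2}\times L^n$, and Jiang \cite{J} extended this to small perturbations of constant states in the linearly stable range. Small-data results in $\R^n$ are found in \cite{CP,KoS} and, for the critical Morrey space, in \cite{LR}. Large solutions in $\R^n$ are obtained in \cite{BBB} by making the coefficient of $v_t$ large. For rotational sensitivities, \cite{Cao} treats $n=2$ with both $\|u_0\|_{L^1}$ and $\|\nabla v_0\|_{L^2}$ small.

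The results in \cite{W10,Cao,J} all require a small signal gradient. We are not aware of earlier work which determines how small $u_0$ must be when $n\ge3$ and $\nabla v_0$ is large in the critical space. With $K=\|\nabla v_0\|_{L^n(\Om)}$, our results are the following.
\begin{itemize}
\item If $\|u_0\|_{L^{n/2}(\Om)}(1+K)^{n-2}$ is small, the solution of $(\star)$ is global and bounded, and converges exponentially (Theorem \ref{th1}).
\item For $n\ge3$ this is optimal up to a constant factor in every domain (Theorem \ref{th2}).
\item For general $S$, it suffices that $\|u_0\|_{L^{n/2}(\Om)}(1+K)^{2(n-2)}$ is small (Theorem \ref{th3}).
\end{itemize}
To combine the first two statements, let $\eps_*(K)$ be the supremum of those $\eps$ for which all data with $\|u_0\|_{L^{n/2}}\le\eps$ and $\|\nabla v_0\|_{L^n}\le K$ give global bounded solutions of $(\star)$. Cao's theorem gives $\eps_*(K)>0$ for small $K$. We obtain, for $n\ge3$,
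\[
c(\Om)(1+K)^{2-n}\le\eps_*(K)\le C(\Om)(1+K)^{2-n}\qquad\text{for all }K\ge0.
\]
The exponent has a simple meaning. Up to time $t$, the initial signal can collect cells from a distance $\sqrt{Kt}$ and compress them to the scale $\sqrt{t/K}$. The ratio of these lengths is $K$, and mass scales like length to the power $n-2$. Note that the drift can be as large as $K/\sqrt t$, which would allow the distance $K\sqrt t$. The smaller distance comes from its gradient structure.

\section{Preliminaries}

We write $\|\cdot\|_q=\|\cdot\|_{L^q(\Om)}$, $\jb{y}=\sqrt{1+|y|^2}$, $\bar f=\frac1{|\Om|}\intO f$, $m=\intO u_0$ and
\[
[u_0]=\sup_{x\in\bar\Om,\ r>0}r^{2-n}\int_{\Om\cap B(x,r)}u_0 .
\]
By H\"older's inequality, $cm\le[u_0]\le C\|u_0\|_{n/2}$. Unless stated otherwise, $c,C>0$ depend only on $\Om$. We fix
\[
p=2n,\qquad a=\tfrac n2(p-1),
\]
and a smooth nonincreasing function $\zeta$ with $\zeta=1$ on $(-\infty,1]$ and $\zeta=0$ on $[2,\infty)$.

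Let $e^{t\Delta}$ be the Neumann heat semigroup, $\lambda_1$ the first positive Neumann eigenvalue, and $\Gamma(t,x,y)$ the kernel of $e^{t(\Delta-1)}$. The first estimate below is the classical Gaussian bound \cite{EI,Mora}. For the others see \cite[Lemma 1.3]{W10} and \cite[Lemma 2.1]{Cao}.

\begin{lem}\label{heat}
For $t>0$ and $x,y\in\bar\Om$,
\begin{equation}\label{gauss}
\Gamma+\sqrt t\,|\nabla_x\Gamma|+t|\Delta_x\Gamma|\le Ct^{-n/2}e^{-t/2}e^{-c|x-y|^2/t}.
\end{equation}
For $n<q<\infty$, with $C=C(\Om,q)$,
\begin{align*}
\|e^{t\Delta}f-\bar f\|_\infty&\le Ce^{-\lambda_1t}\|f\|_\infty,\\
\|\nabla e^{t\Delta}f\|_q&\le Ce^{-\lambda_1t}\min\big\{\|\nabla f\|_q,\ (1+t^{-1/2})\|f\|_q\big\},\\
\|e^{t\Delta}\nabla\cdot f\|_\infty&\le C\big(1+t^{-\frac12-\frac n{2q}}\big)e^{-\lambda_1t}\|f\|_q .
\end{align*}
\end{lem}

\begin{lem}\label{loc}
Let $S$ be the identity or vanish near $\pa\Om$. Then \eqref{a} has a unique nonnegative classical solution on a maximal interval $[0,T_{\max})$, and $\intO u=m$. If $T_{\max}<\infty$, then $u$ is unbounded. If $\sup_{t<T_{\max}}\|\nabla v(t)\|_\sigma<\infty$, the solution is global and bounded in terms of this supremum, $C_S$, $\Om$ and the data.
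\end{lem}
\begin{proof}
For the local theory see \cite[Lemma 1.1]{W10} and \cite[Lemma 2.2]{Cao}. For the last statement take $n<q<\sigma$ and $\delta=\frac1q-\frac1\sigma$. Then $\|uS\nabla v\|_q\le C_Sm^\delta\|u\|_\infty^{1-\delta}\|\nabla v\|_\sigma$. Variation of constants gives $\|u(t)\|_\infty\le\|u_0\|_\infty+C\sup_{s\le t}\|u(s)\|_\infty^{1-\delta}$, with $C$ depending on the listed quantities. This bounds $u$, and hence $v$.
\end{proof}

Throughout we split the signal as
\[
v=V+w,\qquad V(t)=e^{t(\Delta-1)}v_0,\qquad w(t)=\int_0^te^{h(\Delta-1)}u(t-h)\,dh .
\]

\begin{lem}\label{free}
Let $K=\|\nabla v_0\|_n$. There is a measure $\omega$ on $\R^n$ with $\omega(\R^n)\le CK^n$ such that for $x\in\bar\Om$ and $t>0$,
\[
\sqrt t\,|\nabla V(x,t)|+t|\Delta V(x,t)|\le Ce^{-t/2}\sum_{k\ge1}e^{-k}\,\omega\big(B(x,k\sqrt t)\big)^{1/n}\le CKe^{-t/2}.
\]
\end{lem}
\begin{proof}
Extend $v_0-\bar v_0$ to $\tilde v\in W^{1,n}(\R^n)$ with norm at most $CK$, and let $\omega=|\nabla\tilde v|^ndx$. Let $\tilde v_*$ be the mean of $\tilde v$ over $B(x,\sqrt t)$. Poincar\'e's inequality gives
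\[
\int_{B(x,k\sqrt t)}|\tilde v-\tilde v_*|\le Ck^{2n}t^{n/2}\omega\big(B(x,k\sqrt t)\big)^{1/n}.
\]
The kernels $\nabla_x\Gamma$ and $\Delta_x\Gamma$ annihilate constants. It remains to apply \eqref{gauss} on the shells $(k-1)\sqrt t\le|x-y|<k\sqrt t$.
\end{proof}

We shall write the first equation of \eqref{a} in the form
\begin{equation}\label{drift}
u_t=\Delta u-\nabla\cdot\big(u(\chi\nabla V+b)\big),\qquad \chi\in\{0,1\},
\end{equation}
with zero flux on $\pa\Om$. For $(\star)$ we take $\chi=1$ and $b=\nabla w$. For general $S$ we take $\chi=0$ and $b=S\nabla v$.

\begin{lem}
For $\psi\in C^1(\bar\Om)$,
\begin{multline}\label{Lp}
\frac d{dt}\intO u^p\psi^2+\intO|\nabla(\psi u^{p/2})|^2\\
\le\intO u^p\Big\{\chi\big(\nabla V\cdot\nabla\psi^2-(p-1)\psi^2\Delta V\big)+C|b|^2\psi^2+C|\nabla\psi|^2\Big\}.
\end{multline}
If $Q=\Om$ and $0<\ell\le1$, or if $Q$ is a ball of radius at least $\sqrt\ell$, then
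\begin{equation}\label{GN}
\int_Qf^2\le\ell\int_Q|\nabla f|^2+C\ell^{-a}\Big(\int_Q|f|^{2/p}\Big)^p .
\end{equation}
\end{lem}
\begin{proof}
Test \eqref{drift} with $pu^{p-1}\psi^2$. The terms containing $V$ are $\chi(p-1)\intO\psi^2\nabla V\cdot\nabla u^p+\chi p\intO u^p\nabla V\cdot\nabla\psi^2$. Integrate the first by parts, using $\pa_\nu V=0$, and apply Young's inequality to the terms without $V$. This gives \eqref{Lp}. Estimate \eqref{GN} is the Gagliardo--Nirenberg inequality with interpolation exponent $\frac a{a+1}$, followed by Young's inequality.
\end{proof}

The last lemma follows from the energy inequality and \cite[Corollary 3.3 and Theorem 5.1]{W13}. It is stated in this form in \cite[Lemma 3.1]{LZ}. We need it only to show that the blow-up time is finite in balls.

\begin{lem}\label{radial}
Let $n\ge3$ and let $\Om$ be a ball. Along any global positive radial solution of $(\star)$, the function $\intO(u\log u-uv)+\frac12\|v\|_{H^1}^2$ is bounded from below.
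\end{lem}

\section{A smallness condition allowing large signals}

\begin{thm}\label{th1}
Let $n\ge2$ and $0<\lambda'<\lambda_1$. There is $\eps_0=\eps_0(\Om,\lambda')>0$ such that whenever \eqref{data} holds and
\begin{equation}\label{small}
[u_0]\,\big(1+\|\nabla v_0\|_{L^n(\Om)}\big)^{n-2}\le\eps_0,
\end{equation}
the solution of $(\star)$ is global and bounded. Moreover, with $\bar C$ depending also on the data,
\begin{equation}\label{conv}
\|u(t)-\bar u_0\|_\infty\le\bar Ce^{-\lambda't},\qquad \|v(t)-\bar u_0\|_\infty\le\bar Ce^{-\min\{\lambda',1\}t}\qquad(t>0).
\end{equation}
In particular, the statement holds with $\|u_0\|_{L^{n/2}(\Om)}$ in place of $[u_0]$.
\end{thm}

As in \cite{W10,Cao} we use a continuation argument, but only $\nabla w$ is treated as a perturbation. In the next two lemmas $K=\|\nabla v_0\|_n$, and we assume that \eqref{drift} holds with
\begin{equation}\label{H}
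L\ge\max\{1,\chi K\},\qquad \|b(t)\|_\infty\le C_1\sqrt{\Lambda(t)}\quad(0<t<T),\qquad \Lambda(t):=1+\frac Lt .
\end{equation}
Constants may depend on $C_1$, but not on $L$.

The first lemma limits how far mass can travel. It uses exponential weights as in Davies' method \cite{D}, with a bounded corrector built from $V$. As $W^{1,n}$ does not embed into $L^\infty$, the corrector is ineffective on an exceptional set. We control this set by the covering argument which compares $n$-capacity with one-dimensional Hausdorff content, cf.\ \cite{HK}.

\begin{lem}\label{mass}
Assume \eqref{H}. Let $t\in(0,T)$, $x_0\in\bar\Om$ and $R=\min\{1,\sqrt{Lt}\}$. Then
\[
M(s):=\intO u(x,s)e^{-|x-x_0|/R}dx\le CR^{n-2}[u_0]\qquad\text{for }0\le s\le t.
\]
\end{lem}
\begin{proof}
If $R=1$, this follows from conservation of mass. So let $R=\sqrt{Lt}<1$. Fix $j\ge1$ and put $\tau=2^{-j}t$ and $r=\sqrt{L\tau}\in[\sqrt\tau,1]$. We construct a function $\Psi$ on $\bar\Om\times[\tau,2\tau]$ such that
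\begin{equation}\label{Psi}
\begin{gathered}
\Big|\Psi-\frac{|x-x_0|}r\Big|\le C,\qquad \pa_\nu\Psi\le0\ \text{ on }\pa\Om,\\
|\Psi_s|+|\Delta\Psi|+|\nabla\Psi|^2\le\frac C\tau,\qquad (\chi\nabla V+b)\cdot\nabla\Psi\ge-\frac C\tau .
\end{gathered}
\end{equation}
Choose $d_0>0$ so that ${\rm dist}(\cdot,\pa\Om)$ is smooth in the collar of width $3d_0$, and set
\[
d(x)=\sqrt{\tau+|x-x_0|^2}+\int_0^{{\rm dist}(x,\pa\Om)}\zeta\Big(\frac y{d_0\sqrt\tau}\Big)dy .
\]
Then $d$ is smooth and $2$-Lipschitz, $\pa_\nu d\le0$, $|\Delta d|\le C/\sqrt\tau$ and $\big|d-|x-x_0|\big|\le C\sqrt\tau$. Also $|b|\le C\sqrt{L/\tau}=Cr/\tau$. If $\chi=0$, we can therefore take $\Psi=d/r$.

Let $\chi=1$. For $s\in[\tau,2\tau]$ define
\[
W(s)=V(s)-e^{r^2}V(s+r^2)=-\int_s^{s+r^2}e^{h-s}\Delta V(h)\,dh .
\]
Then $W_s=\Delta W-W$ and $\pa_\nu W=0$. By Lemma \ref{free},
\begin{equation}\label{W}
|\nabla W|\le\frac{CL}{\sqrt\tau},\qquad|\Delta W|\le\frac{CL}\tau,\qquad|\nabla V+b-\nabla W|\le C\sqrt{L/\tau}.
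\end{equation}
Call $x\in\bar\Om$ good if $\omega(B(x,\varrho))\le L^n\varrho/r$ for all $\varrho\ge\sqrt\tau$. At a good point, Lemma \ref{free} gives
\begin{equation}\label{good}
|W(x,s)|\le CL\int_0^{3r^2}\Big(\frac{\sqrt h}r\Big)^{1/n}\frac{dh}h\le CL .
\end{equation}
By Vitali's lemma, the remaining points are covered by balls $B(x_i,5\varrho_i)$, where $x_i\in\bar\Om$, $\varrho_i\ge\sqrt\tau$, and the balls $B(x_i,\varrho_i)$ are disjoint with $\omega(B(x_i,\varrho_i))>L^n\varrho_i/r$. Hence $\sum\varrho_i\le Cr$.

Define $g$ by requiring that $g(0)=0$ and that $1-g'$ be the mollification, at scale $\sqrt\tau$, of the indicator of $\bigcup_i[d(x_i)-11\varrho_i,d(x_i)+11\varrho_i]$. Then $0\le g'\le1$, $|g''|\le C/\sqrt\tau$ and $|g(y)-y|\le Cr$. Moreover $g'(d(x))=0$ unless $x$ is good. Put
\[
\Psi=\frac{g(d)}r+\arctan\frac WL,\qquad G=\frac1{1+W^2/L^2}.
\]
The first three properties in \eqref{Psi} follow from \eqref{W} and $G|W|/L\le1$. By \eqref{good} we have $g'(d)\le CG$ everywhere. Since $\nabla\Psi=\frac{g'(d)}r\nabla d+\frac GL\nabla W$ and $L/r^2=1/\tau$, we get the last property:
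\[
(\nabla V+b)\cdot\nabla\Psi\ge\frac GL|\nabla W|^2-\frac{CG}r|\nabla W|-\frac C\tau\ge-\frac C\tau .
\]

Now let $\vartheta=r/R=2^{-j/2}$ and $\phi=e^{-\vartheta\Psi}$. By \eqref{Psi},
\[
\frac d{ds}\intO u\phi=\intO u\big(\phi_s+\Delta\phi+(\chi\nabla V+b)\cdot\nabla\phi\big)-\int_{\pa\Om}u\,\pa_\nu\phi\le\frac{C\vartheta}\tau\intO u\phi,
\]
and $e^{-C\vartheta}\le\phi\,e^{|x-x_0|/R}\le e^{C\vartheta}$. Thus $M(s)\le\exp(C2^{-j/2})M(\tau)$ for $s\in[\tau,2\tau]$. The product of these factors over $j$ converges. Hence $M(s)\le CM(0)\le CR^{n-2}[u_0]$.
\end{proof}

Next, a Nash-type estimate limits how strongly this mass can be compressed.

\begin{lem}\label{grad}
Assume \eqref{H}. Then for $t\in(0,T)$,
\[
\|\nabla w(t)\|_\infty\le CL^{n-2}[u_0]\sqrt{\Lambda(t)} .
\]
If moreover $t\ge L$, then $\|u(t)\|_p\le C[u_0]$.
\end{lem}
\begin{proof}
Take $t,x_0,R$ as in Lemma \ref{mass}, and put $\phi=e^{-\jb{(x-x_0)/R}}$ and $M_0=R^{n-2}[u_0]$. For $s\le t$ we have $\|u(s)\phi\|_1\le CM_0$ and $R\ge\min\{1,\sqrt s\}$. Lemma \ref{free} then shows that at time $s$,
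\[
\chi|\Delta V|+\chi|\nabla V|R^{-1}+|b|^2+R^{-2}\le C\Lambda(s).
\]
Let $y=\|u\phi\|_p^p$. Using \eqref{Lp} with $\psi=\phi^{p/2}$, and \eqref{GN} with $\ell=c/\Lambda(s)$, we obtain
\[
y'+(a+1)\Lambda y\le C\Lambda^{1+a}M_0^p .
\]
Since $|\Lambda'|\le\Lambda^2$, the function $z=\Lambda^{-a}y$ satisfies $z'\le\Lambda(CM_0^p-z)$. As $z(0+)=0$, it follows that
\begin{equation}\label{up}
\|u(s)\phi\|_p\le CM_0\Lambda(s)^{a/p}\qquad(0<s\le t).
\end{equation}
For $t\ge L$ we have $R=1$, $\phi\ge c$ and $\Lambda(t)\le2$, which gives the second claim.

For $h\le t$, either $\sqrt h\le R$ or $R=1$. In both cases half of the Gaussian exponent in \eqref{gauss} absorbs $1/\phi$, so that
\[
\big|\nabla e^{h(\Delta-1)}u(t-h)\big|(x_0)\le C\min\big\{h^{-\frac{n+1}2}\|u(t-h)\phi\|_1,\ h^{-\frac34}\|u(t-h)\phi\|_p\big\}.
\]
For $h\le\frac1{2\Lambda(t)}$ we have $\Lambda(t-h)\le2\Lambda(t)$, and we use the second bound with \eqref{up}. For larger $h$ we use the first. Integration yields
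\[
|\nabla w(x_0,t)|\le CM_0\Lambda(t)^{\frac{n-1}2}=C[u_0]\big(R^2\Lambda(t)\big)^{\frac{n-2}2}\sqrt{\Lambda(t)} .
\]
Finally, $R^2\Lambda(t)\le1+L^2\le2L^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Let $L=1+K$. Let $T\le T_{\max}$ be maximal such that $\|\nabla w(t)\|_\infty\le\sqrt{\Lambda(t)}$ on $(0,T)$. We have $T>0$, because
\begin{equation}\label{short}
\|\nabla w(t)\|_\infty\le C\sqrt t\,\sup_{s\le t}\|u(s)\|_\infty .
\end{equation}
Now \eqref{H} holds with $\chi=1$ and $b=\nabla w$. Lemma \ref{grad} improves the bound to $C\eps_0\sqrt{\Lambda(t)}$, so $T=T_{\max}$ if $\eps_0$ is small. By this, \eqref{short} for small $t$, and Lemma \ref{heat}, the norm $\|\nabla v\|_\sigma$ is bounded. Lemma \ref{loc} shows that the solution is global and bounded.

For $t\ge L$, Lemmas \ref{free} and \ref{grad} give $\|\nabla v\|_\infty\le C$ and $\|u\|_p\le C\eps_0$. Variation of constants on $(t-1,t)$ gives $\|u(t)\|_\infty\le C\eps_0$ for $t\ge L+1$. For $T'>L+1$, let $P_1$ and $P_2$ be the suprema over $[L+1,T']$ of $e^{\lambda't}\|u-\bar u_0\|_\infty$ and $e^{\lambda't}\|\nabla v\|_p$. Variation of constants from time $L+1$ and Lemma \ref{heat} give
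\[
P_2\le\bar C+CP_1,\qquad P_1\le\bar C+C(\Om,\lambda')\eps_0P_2,
\]
where only $\bar C$ depends on the data. For small $\eps_0$, both $P_1$ and $P_2$ are bounded independently of $T'$. Since $\|v-\bar v\|_\infty\le C\|\nabla v\|_p$ and $\bar v(t)-\bar u_0=e^{-t}(\bar v_0-\bar u_0)$, we obtain \eqref{conv}.
\end{proof}

\section{Optimality of the smallness condition}

\begin{thm}\label{th2}
Let $n\ge3$. There is $C_*=C_*(\Om)$ such that for every $K\ge0$ there are nonnegative $u_0,v_0\in C_c^\infty(\Om)$ with
\[
\|\nabla v_0\|_{L^n(\Om)}\le K,\qquad\|u_0\|_{L^\infty(\Om)}\le C_*(1+K)^{2-n},
\]
for which the solution of $(\star)$ satisfies $\limsup_{t\nearrow T_{\max}}\|u(t)\|_\infty=\infty$. If $\Om$ is a ball, the data can be chosen radial and such that $T_{\max}<\infty$.
\end{thm}

Thus the power in \eqref{small} cannot be lowered even if $u_0$ is measured in $L^\infty$. Outside balls we do not decide whether the blow-up time is finite.

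In this section $n\ge3$, the data belong to $C_c^\infty(\Om)$, and $m>0$. The solution is then smooth and positive for $t>0$. Put
\begin{gather*}
J=\nabla u-u\nabla v,\qquad D=\intO\frac{|J|^2}u+\intO w_t^2,\qquad X=\|w\|_{H^1}^2,\qquad P=\intO u|\nabla V|,\\
I=\intO\intO\frac{u(x)u(y)}{|x-y|^{n-2}}\,dx\,dy,\qquad E=\intO u\log\frac u{\bar u_0}-\intO uw+\frac X2,\qquad\F=E-\intO uV .
\end{gather*}
Up to a constant factor, $I$ is the squared $\dot H^{-1}(\R^n)$ norm of $u$ extended by zero. Hence $\|u\|_{(H^1(\Om))^*}^2\le CI$. Jensen's inequality and the equations give
\begin{equation}\label{energy}
E\ge-CI,\qquad \F'=-D-\intO uV_t,\qquad\|J\|_1\le\sqrt{mD}.
\end{equation}
Let $f=w_t+w$, so that $-\Delta w=u-f$ and $\|f\|_2\le\sqrt D+\sqrt X$. Let $Y\in C^1(\bar\Om;\R^n)$ be tangent to $\pa\Om$. Multiplying by $Y\cdot\nabla w$ and using $u\nabla w=\nabla u-u\nabla V-J$, we find
\begin{equation}\label{poh}
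\intO\Big(\frac12|\nabla w|^2\,\nabla\cdot Y-\nabla w\cdot(\nabla Y)\nabla w\Big)=\intO u\,\nabla\cdot Y+\intO Y\cdot(u\nabla V+J+f\nabla w).
\end{equation}

We first bound $I$ and $X$ by the dissipation, with the correct dependence on the mass. Step 2 below adapts the monotonicity formula for stationary solutions of elliptic equations \cite{Pa,DH}. An $L\log L$ estimate related to Step 5 appears in \cite{FWWW}.

\begin{lem}\label{static}
There is $m_0=m_0(\Om)>0$ such that if $m\le m_0$ and $\rho_0=m^{1/(n-2)}$, then on $(0,T_{\max})$,
\[
I+X\le C\big(m+\rho_0P+\rho_0^2D+\rho_0^2m\|\Delta V\|_\infty\big).
\]
\end{lem}
\begin{proof}
Let $k$ be a large integer, to be fixed at the end. Constants do not depend on $k$. Put $\rho=6(k2^km)^{1/(n-2)}$, and take $m_0$ so small that $\rho\le1/k$. We use the following measures on $\Om$:
\[
\mu=u\,dx,\qquad\gamma=|\nabla w|^2dx,\qquad\kappa=\big(u|\nabla V|+|J|+|f||\nabla w|+|\nabla w|^2\big)dx .
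\]
Young's inequality gives
\begin{equation}\label{err}
\rho\,\kappa(\Om)+\rho^2\|f\|_2^2\le C\big(m+\rho P+k\rho^2D+X/k\big).
\end{equation}

\emph{Step 1: $X$ is controlled by $I$.} With $\mathcal A=1-\Delta$ we have
\[
w=e^{-\rho^2\mathcal A}w+(1-e^{-\rho^2\mathcal A})\mathcal A^{-1}(u-w_t).
\]
By \eqref{gauss}, the first term has $H^1$ norm at most $Cm\int_{\rho^2}^\infty h^{-\frac12-\frac n4}dh\le C\sqrt m$. By the spectral theorem, the second has $H^1$ norm at most $\|u\|_{(H^1)^*}+\rho\|w_t\|_2$. Hence
\begin{equation}\label{XI}
X\le C(I+m+\rho^2D).
\end{equation}

\emph{Step 2: monotonicity.} We claim that for $x_0\in\Om$ and $0<r\le\rho$,
\begin{equation}\label{mono}
r^{2-n}\gamma(B(x_0,r))\le C\rho^{2-n}X+C\int_r^{12\rho}s^{1-n}(\mu+s\kappa)(B(x_0,s))\,ds .
\end{equation}
For $z\in\bar\Om$ let $\Phi(s)=\int\zeta(|x-z|/s)\,d\gamma$. If $B(z,2s)\subset\Om$, use \eqref{poh} with $Y=\zeta(|x-z|/s)(x-z)$. Since $\zeta'\le0$, its left side is at least $\frac{n-2}2\Phi-\frac s2\Phi'$. Thus
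\begin{equation}\label{dmono}
-\big(s^{2-n}\Phi(s)\big)'\le Cs^{1-n}(\mu+s\kappa)(B(z,2s)).
\end{equation}
If $z\in\pa\Om$ and $s\le4\rho$, replace the factor $x-z$ in $Y$ by
\[
x-z-\big((x-z)\cdot\nabla d(x)-d(x)\big)\nabla d(x),\qquad\text{where now }d={\rm dist}(\cdot,\pa\Om).
\]
This makes $Y$ tangent to $\pa\Om$ and changes $\nabla Y$ by $O(s)$. As $\gamma\le\kappa$, \eqref{dmono} still holds.

Let $r_1=\min\{\rho,\max\{r,d(x_0)/2\}\}$ and integrate \eqref{dmono} over $(r,r_1)$ with $z=x_0$. If $r_1=\rho$, this gives \eqref{mono}. Otherwise let $z$ be a boundary point nearest to $x_0$. Then $B(x_0,2r_1)\subset B(z,4r_1)$, and $B(z,2s)\subset B(x_0,3s)$ for $s\ge4r_1$. A further integration of \eqref{dmono} over $(4r_1,4\rho)$ gives \eqref{mono}.

\emph{Step 3: a covering.} Let $\alpha(x,s)=s^{2-n}\mu(B(x,s))$, so that $I=(n-2)\int\!\int_0^\infty\alpha\frac{ds}sd\mu$. For $\eps\in\{2^{-1},\dots,2^{-k}\}$ put
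\[
Q_\eps=\int\!\!\int_0^\infty\alpha\,1_{\{\alpha\le2^n\eps\}}\frac{ds}s\,d\mu,\qquad r(x)=\sup\{s:\alpha(x,s)\ge\eps\}\le\frac\rho6,
\]
with $\sup\emptyset=0$. By Vitali's lemma there are disjoint balls $B_i=B(x_i,r_i)$, $r_i=r(x_i)>0$, such that each $B(x,r(x))$ with $x\in\Om$ and $r(x)>0$ lies in some $5B_i$. They satisfy
\begin{equation}\label{stop}
\mu(B_i)=\eps r_i^{n-2},\qquad\alpha(x_i,s)\le\eps\quad\text{for }s\ge r_i .
\end{equation}
Splitting the $s$-integral in $I$ at $r(x)$ gives
\[
I\le CQ_\eps+C\sum_i\|u1_{\Om\cap5B_i}\|_{\dot H^{-1}(\R^n)}^2 .
\]
To estimate these norms, take $\varphi\in C_c^\infty(\R^n)$ with $\|\nabla\varphi\|_{L^2(\R^n)}=1$. By Sobolev's inequality, $\|\varphi\|_{L^2(6B_i)}\le Cr_i$. Test $u=f-\Delta w$ with $|\varphi|$ times a cut-off between $5B_i$ and $6B_i$. This gives
\[
\|u1_{\Om\cap5B_i}\|_{\dot H^{-1}(\R^n)}^2\le C\gamma(6B_i)+Cr_i^2\int_{\Om\cap6B_i}f^2 .
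\]
The balls $6B_i$ with radii in one dyadic range have bounded overlap, so $\sum r_i^21_{6B_i}\le C\rho^2$. The terms with $f$ therefore sum to at most $C\rho^2\|f\|_2^2$. By \eqref{mono} and \eqref{stop},
\[
\sum_i\gamma(6B_i)\le\frac C\eps\sum_i\mu(B_i)\Big(\rho^{2-n}X+\int_{r_i}^\infty\alpha(x_i,s)\frac{ds}s+\int_{r_i}^{12\rho}s^{2-n}\kappa(B(x_i,s))\,ds\Big).
\]
The first term contributes at most $CX/k$, by the choice of $\rho$. For the second, let $x\in B_i$ and $s\ge r_i$. Then $B(x_i,s)\subset B(x,2s)\subset B(x_i,3s)$, so $\alpha(x_i,s)\le2^n\alpha(x,2s)$ and $\alpha(x,2s)\le2^n\eps$. Hence it contributes at most $CQ_\eps/\eps$. For the third, fix $s$ and $y$. All balls $B_i$ with $r_i\le s$ and $|x_i-y|<s$ lie in $B(x_{i_0},3s)$, where $B_{i_0}$ is any one of them. By \eqref{stop} their total $\mu$-measure is at most $\eps(3s)^{n-2}$. By Fubini's theorem the third term contributes at most $C\rho\,\kappa(\Om)$. With \eqref{err} we arrive at
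\begin{equation}\label{Ieps}
I\le C\big(Q_\eps/\eps+m+\rho P+k\rho^2D+X/k\big).
\end{equation}

\emph{Step 4: choice of $\eps$.} Let $H=\intO u\log_+(\rho^2u)$. Summing a geometric series gives
\[
\sum_{j=1}^k2^jQ_{2^{-j}}\le C\int\!\!\int_0^\infty\min\{1,2^k\alpha\}\frac{ds}s\,d\mu .
\]
For $s\ge\rho$ we have $2^k\alpha\le(\rho/s)^{n-2}$, which contributes $Cm$. For $s<\rho$ put $\lambda=2^{-k}/(\rho s)$, and let $\Sigma_s$ be the set of $x$ with $\mu(B(x,s))>2\lambda|B(x,s)|$. Outside $\Sigma_s$ we have $2^k\alpha\le Cs/\rho$, which again contributes $Cm$. On $\Sigma_s$, the mean of $u1_{\{u>\lambda\}}$ over $B(x,s)$ exceeds $\lambda$. So $\lambda|\Sigma_s|\le\mu(\{u>\lambda\})$, and hence $\mu(\Sigma_s)\le2\mu(\{u>\lambda\})$. Therefore
\[
\int_0^\rho\mu(\Sigma_s)\frac{ds}s\le2\intO u\log_+(2^k\rho^2u)\le2(km+H).
\]
Consequently, one of the $k$ values of $\eps$ satisfies
\begin{equation}\label{Qeps}
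Q_\eps/\eps\le C(m+H/k).
\end{equation}

\emph{Step 5: the entropy.} The function $l=\log_+(\rho^2u)$ satisfies $\max\{l,l^2\}\le\rho^2u$. On $\{\rho^2u>1\}$ we have $\nabla l=\nabla w+\nabla V+J/u$, and so
\[
\|\nabla l\|_2^2\le\|\nabla l\|_2\big(\sqrt X+\rho\sqrt D\big)-\intO l\,\Delta V .
\]
It follows that
\begin{equation}\label{ent}
H=\intO(\nabla w\cdot\nabla l+fl)\le C\big(X+m+\rho^2D+\rho^2m\|\Delta V\|_\infty\big).
\end{equation}
Insert \eqref{Qeps}, \eqref{ent} and \eqref{XI} into \eqref{Ieps}. For large $k=k(\Om)$ the term $CI/k$ is absorbed, and the lemma follows.
\end{proof}

The proof of Theorem \ref{th2} is by contradiction, in the spirit of \cite{HW,W10}. We must find data for which the following assumption fails.

\medskip
\noindent(G)\quad The solution is global, and either it is bounded or $\Om$ is a ball and the data are radial.

\begin{lem}\label{crit}
If $m\le m_0$ and {\rm(G)} holds, then for all $t>0$,
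\[
\int_t^\infty D\le\F(t)+Cm+m\|\Delta v_0-v_0\|_\infty .
\]
\end{lem}
\begin{proof}
We have $\|V_t\|_\infty\le e^{-t}\|\Delta v_0-v_0\|_\infty$. If the solution is bounded, then $\F$ is bounded from below. The same holds in the radial case, since the functional in Lemma \ref{radial} differs from $\F$ by the bounded quantity $m\log\bar u_0-\intO wV_t+\frac12\|V\|_{H^1}^2$. By \eqref{energy}, $D$ is integrable at infinity, so $D(t_j)\to0$ for some $t_j\to\infty$. As $V$, $\nabla V$ and $\Delta V$ tend to zero uniformly, Lemma \ref{static} gives $\liminf\F(t_j)\ge-Cm$. Now integrate the identity in \eqref{energy} over $(t,t_j)$.
\end{proof}

We now construct the data for large $K$. The signal contains a cone, which collects the cells, and a narrow well with a flat bottom. After the cells have arrived, diffusion curves this bottom and the well compresses them.

Assume $B(0,9R_0)\subset\Om$, where $0$ is the centre if $\Om$ is a ball. We choose first a large $A=A(n)$, then a small $\theta\in(0,1)$, and finally let $N$ be any sufficiently large number. Until the end of Lemma \ref{arrive}, constants do not depend on $A,\theta,N$. Write $\xi=\sqrt N|x|$ and
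\[
\beta_*=\theta N^2\jb\xi^{-3}+N^{3/2}\jb\xi^{-1},\qquad\beta_0=N^2\xi^2e^{-\xi^2/4}+\zeta(|x|/R_0)\beta_* .
\]
Let $\beta(r,t)$ be the bounded radial solution of $\beta_t=\Delta\beta-\beta$ in $\R^{n+2}$ with initial value $\beta_0$. Then
\[
V^*(x,t)=\int_{|x|}^\infty r\beta(r,t)\,dr
\]
solves $V^*_t=\Delta V^*-V^*$ in $\R^n$, and $\nabla V^*=-\beta x$. Let $\zeta_1=\zeta(|x|/(4R_0))$, and fix a radial $\varphi\in C_c^\infty(B(0,\theta^2))$ with $\varphi\ge0$ and $\int\varphi=1$. We take
\begin{equation}\label{bad}
u_0=m\varphi,\qquad m=AN^{2-n},\qquad v_0=\zeta_1V^*(\cdot,0).
\end{equation}

Let $0\le t\le3/N$ and $s=Nt$. The first summand of $\beta_0$ evolves into
\[
e^{-t}N^2\,\frac{\xi^2+2(n+2)s(1+s)}{(1+s)^{3+n/2}}\,e^{-\frac{\xi^2}{4(1+s)}} .
\]
The second stays radially nonincreasing. On this time interval, the heat flow changes the weights $\jb\xi^{-1}$ and $\jb\xi^{-3}$ by bounded factors. Also $\beta_t$ is the solution with initial value $\Delta\beta_0-\beta_0$. These facts give
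\begin{gather}
-\Delta V^*=n\beta+r\beta_r\le(n+2)\beta,\qquad\beta\le CN^2(\xi^2+Nt+\theta),\label{b1}\\
\beta\ge c\beta_*\ \text{ if }|x|\le R_0,\qquad\beta\ge c(n)N^2\ \text{ if }\xi\le1\text{ and }t\ge1/N,\label{b2}\\
\beta+|\beta_t|/N\le C\big(N^2\jb\xi^{-3}+N^{3/2}\jb\xi^{-1}\big).\label{b3}
\end{gather}
For $|x|\ge4R_0$, the functions $\beta$, $V^*$ and their derivatives are $O(e^{-cN})$. The difference $V-\zeta_1V^*$ has zero initial value and solves the Neumann problem with the compactly supported source $2\nabla\zeta_1\cdot\nabla V^*+V^*\Delta\zeta_1$. Hence $V-V^*$, with its gradient, Laplacian and time derivative, is $O(e^{-cN})$ on $\Om\times[0,3/N]$. We use this below to replace $V$ by $V^*$. Finally,
\begin{equation}\label{b4}
\|\nabla v_0\|_n+\|v_0\|_\infty\le CN,\qquad\|\nabla V\|_\infty\le CN^{3/2},\qquad\|\Delta V\|_\infty\le\|\Delta v_0\|_\infty\le CN^2 .
\end{equation}

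\begin{lem}\label{arrive}
Suppose that the solution with data \eqref{bad} is global. If $\theta$ is small and $N$ is large, then at $t_1=\theta/N$,
\[
E(t_1)\le Cm\log N,\qquad\intO u(t_1)\min\{\xi^2,1\}\le CN^{-1/5}m .
\]
\end{lem}
\begin{proof}
Put $\Lambda_0=\theta N^2$. For a small $\delta=\delta(\Om)\in(0,1)$, let $T\in(0,t_1]$ be maximal such that
\begin{equation}\label{boot}
|\nabla w|^2\le\delta\Lambda_0\jb\xi^{-3}\qquad\text{on }\Om\times[0,T].
\end{equation}
Let $q=n+\frac52<2n$ and $\psi^2=(1+\xi^2/\theta)^{q(p-1)/2}$. By \eqref{b1}, the expression in braces in \eqref{Lp} is at most $\psi^2$ times
\[
(p-1)\beta\Big(n+2-\frac{q\xi^2}{\theta+\xi^2}\Big)+C\delta\Lambda_0\jb\xi^{-3}+\frac{CN}\theta .
\]
In the ball $Q=\{\xi^2<4q\theta\}$ this is at most $C\Lambda_0$, by \eqref{b1}. Outside $Q$ the large bracket is at most $-\frac14$, and the whole expression is at most $CN/\theta$ if $\delta$ is small. Here we use \eqref{b2} for $|x|\le R_0$, and $\Lambda_0\jb\xi^{-3}\le C\sqrt N$ for $|x|>R_0$.

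Let $\vartheta=1-\zeta(\xi/\sqrt{4q\theta})$, $y=\intO u^p\psi^2$ and $z=\intO u^p\psi^2\vartheta^2$. The function $\vartheta$ vanishes on $Q$ and equals $1$ outside $2Q$. It satisfies $\nabla V^*\cdot\nabla\vartheta\le0$ and $|\nabla\vartheta|^2\le CN/\theta$. Apply \eqref{Lp} to $\psi\vartheta$ and to $\psi$. In the second case use $y\le z+\int_{2Q}u^p\psi^2$ and \eqref{GN} on $2Q$, where $\psi\le C$, with $\ell=c/\Lambda_0$. We get
\[
z'\le\frac{CN}\theta\,y,\qquad y'+\Lambda_0y\le C\Lambda_0\big(z+\Lambda_0^am^p\big).
\]
Since $q<2n$, we have $z(0)\le y(0)\le C(\theta)m^pN^{q(p-1)/2}\le\Lambda_0^am^p$ for large $N$. Thus $y(t)\le C\Lambda_0^am^p+\frac{CN}\theta\int_0^ty$. Gronwall's lemma gives $y\le C\Lambda_0^am^p$. Since $q\ge n$,
\begin{equation}\label{wp}
\big\|u\jb\xi^{2a/p}\big\|_p\le Cm\Lambda_0^{a/p}\qquad\text{on }[0,T].
\end{equation}
For $h\le1/N$, the Gaussian in \eqref{gauss} absorbs the quotient of the weights at $x$ and at the point of integration. Hence
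\[
|\nabla w(x,t)|\le Cm\int_0^\infty\min\Big\{h^{-\frac{n+1}2},\ h^{-\frac34}\big(\Lambda_0\jb\xi^{-2}\big)^{a/p}\Big\}dh=Cm\big(\Lambda_0\jb\xi^{-2}\big)^{\frac{n-1}2}.
\]
So $|\nabla w|^2\le CA^2\theta^{n-2}\Lambda_0\jb\xi^{-3}$. For small $\theta$ this improves \eqref{boot}, and therefore $T=t_1$.

Interpolating \eqref{wp} with the mass gives $\|u\|_2\le Cm\Lambda_0^{n/4}$. By Jensen's inequality, $\intO u\log(u/\bar u_0)\le Cm\log N$. By \eqref{gauss},
\[
\sqrt X\le Cm\int_0^\infty h^{-1/2}\min\{\Lambda_0,h^{-1}\}^{n/4}dh=Cm\Lambda_0^{(n-2)/4}\le C\sqrt m .
\]
This proves the first claim.

For $N^{-3/5}\le|x|\le R_0$ and large $N$, \eqref{b2} gives $\beta|x|\ge cN$, while $|\nabla w|\le\sqrt\theta N$ by \eqref{boot}. For small $\theta$ we thus have $\frac x{|x|}\cdot\nabla v\le-cN$ there. Let $\varrho(t)$ be affine with $\varrho(0)=\theta^2$ and $\varrho(t_1)=N^{-3/5}$, so that $|\varrho'|\le\theta N$. Put
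\[
\Theta=1-\zeta(1+\cdot),\qquad\phi=\Theta\big(N^{3/5}(|x|-\varrho(t))\big).
\]
Since $\Theta'\ge0$ has a bounded second derivative, $|\Theta''|\le C\sqrt{\Theta'}$. Therefore
\[
\phi_t+\Delta\phi+\nabla v\cdot\nabla\phi\le-cN^{8/5}\Theta'+CN^{6/5}\sqrt{\Theta'}\le CN^{4/5}.
\]
As $u_0\phi(\cdot,0)=0$, we obtain $\intO u\phi\le CN^{-1/5}m$ at time $t_1$. At that time $\phi=1$ wherever $\xi\ge2N^{-1/10}$, and the second claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Assume (G) for the data \eqref{bad}. Constants may now depend on $A$ and $\theta$, unless written $C(n)$. The symbol $o$ refers to $N\to\infty$.

\emph{Step 1: a differential inequality.} Let $U(x,t)=V^*(0,t)-V^*(x,t)$. By \eqref{b2} and \eqref{b3}, on $\Om\times[0,3/N]$,
\begin{equation}\label{U}
cN\min\{\xi^2,1\}\le U\le CN\min\{\xi^2,1\},\qquad|U_t|\le CNU .
\end{equation}
Define
\[
\G=\F+mV^*(0,t)+mN^{4/5}=E+\intO uU+mN^{4/5}+o(m).
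\]
Lemma \ref{arrive} gives $\G(t_1)\le CmN^{4/5}$. Lemma \ref{static} and \eqref{b4} give
\begin{equation}\label{IX}
I+X\le C\big(m+P/N+D/N^2\big),\qquad P\le CmN^{3/2}.
\end{equation}
By \eqref{energy}, $E\ge-C(m\sqrt N+D/N^2)$ and $\G'=-D+\intO uU_t+o(m)$. For large $N$ we conclude that on $[t_1,3/N]$,
\begin{equation}\label{ODI}
m+\intO uU\le\G+\frac{CD}{N^2},\qquad\G'\le-\frac D2+C_2N\G .
\end{equation}

\emph{Step 2: $\G(2/N)\le-m$.} Suppose not. Integrating the second inequality in \eqref{ODI} with the factor $e^{-C_2Nt}$ gives $\G\le CmN^{4/5}$ on $[t_1,2/N]$ and $\int_{1/N}^{2/N}D\le CmN^{4/5}$. By \eqref{ODI} and \eqref{U}, there is a time in $[1/N,2/N]$ at which
\begin{equation}\label{time}
D/N^2=o(m),\qquad\int_{\{\xi\ge1\}}u=o(m).
\end{equation}
We work at this time, and put $Z=\intO u\beta|x|^2\jb{Nx}^{-1}$. Distinguishing $N|x|\le1$ from $N|x|>1$ shows that $P/N\le Cm+2Z$. So $X\le C(m+Z)$ by \eqref{IX}.

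Use \eqref{poh} with $Y=\zeta_1x\jb{Nx}^{-1}$, noting that $|Y|\le1/N$. The Jacobian of $x\jb{Nx}^{-1}$ is symmetric. It has the eigenvalue $\jb{Nx}^{-1}$ with multiplicity $n-1$, and the eigenvalue $\jb{Nx}^{-3}$. Since $n\ge3$, half its trace exceeds each eigenvalue by at least $\frac12\jb{Nx}^{-3}$. Therefore
\begin{align*}
\frac12\intO\zeta_1\jb{Nx}^{-3}|\nabla w|^2+Z&\le nm+o(m)+\frac CN\big(X+\sqrt{mD}+\sqrt{DX}\big)\\
&\le nm+o(m+Z).
\end{align*}
For large $N$ this yields
\begin{equation}\label{core}
\intO\zeta_1\jb{Nx}^{-3}|\nabla w|^2+Z\le3nm,\qquad\|f\|_2/N=o(\sqrt m).
\end{equation}
If $N|x|\ge k\ge1$ and $\xi\le1$, then $\beta|x|^2\jb{Nx}^{-1}\ge c(n)k$ by \eqref{b2}. By \eqref{time} and \eqref{core} there is $k=k(n)$ such that $B(0,k/N)$ carries mass at least $m/2$. Testing $u=f-\Delta w$ with $\zeta(N|x|/k)$ and using \eqref{core}, we get
\[
m\le C(n)N^{1-n/2}\sqrt m,\qquad\text{that is,}\qquad A\le C(n)^2 .
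\]
We fix $A>C(n)^2$ at the outset, and obtain a contradiction.

\emph{Step 3: large $K$.} By \eqref{ODI}, $\G$ stays negative on $[2/N,3/N]$. On this interval $D\ge-cN^2\G$, and hence $\G'\le cN^2\G$. Thus $\F(3/N)\le\G(3/N)\le-me^{cN}$. But Lemma \ref{crit} and \eqref{b4} give $\F\ge-CmN^2$. So (G) fails for all large $N$. Since $\|\nabla v_0\|_n\le CN$ and $\|u_0\|_\infty\le CN^{2-n}$, the choice $N=K/C$ proves the theorem for $K\ge K_0(\Om)$.

\emph{Step 4: $K<K_0$.} One example with $v_0=0$ suffices. Let $m=m_0$ and $u_0=m\delta^{-n}\varphi(x/\delta)$, with $\delta$ small. Put $l=\log(1/\delta)$ and $\phi=\zeta(|x|/\delta)$. If (G) holds, Lemma \ref{crit} with $t\to0$ gives $\int_0^\infty D\le Cl$. We have $|\frac d{dt}\intO u\phi|\le C\delta^{-1}\sqrt D$ and $\intO w\le mt$. For $t\le\delta^2/l^2$ it follows that
\[
\intO w_t\phi=\intO u\phi+\intO w(\Delta\phi-\phi)\ge m-Cl^{-1/2}\ge\frac m2,
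\]
so that $D\ge c\delta^{-n}$. Hence $c\delta^{2-n}l^{-2}\le Cl$, which is false for small $\delta$.
\end{proof}

\section{Rotational sensitivities}

For general $S$ the drift is not a gradient, but the case $\chi=0$ of Lemmas \ref{mass} and \ref{grad} still applies.

\begin{thm}\label{th3}
Let $n\ge2$ and $0<\lambda'<\lambda_1$, and assume \eqref{S}. There is $\eps_0=\eps_0(\Om,\lambda',C_S)>0$ such that whenever \eqref{data} holds and
\[
[u_0]\,\big(1+\|\nabla v_0\|_{L^n(\Om)}\big)^{2(n-2)}\le\eps_0,
\]
problem \eqref{a} has a global bounded classical solution which satisfies \eqref{conv}.
\end{thm}

For $n=2$ the condition reads $\intO u_0\le\eps_0$, so the hypothesis on $\nabla v_0$ in \cite[Theorem 3]{Cao} can be dropped. For $n\ge3$ we do not claim that the power $2(n-2)$ is optimal.

\begin{proof}
We use the regularization from \cite{LSWX,Cao}. Replace $S$ by $S_\eta=\rho_\eta S$, where $\rho_\eta\in C_c^\infty(\Om;[0,1])$ and $\rho_\eta\to1$ pointwise as $\eta\to0$. Denote the solution by $(u_\eta,v_\eta)$, with $v_\eta=V+w_\eta$.

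Let $K=\|\nabla v_0\|_n$ and $L=(1+K)^2$. Then $|\nabla V|\le C\sqrt\Lambda$ by Lemma \ref{free}. As long as $\|\nabla w_\eta\|_\infty\le\sqrt\Lambda$, condition \eqref{H} holds with $\chi=0$, $b=S_\eta\nabla v_\eta$ and $C_1=C_1(\Om,C_S)$. The proof of Theorem \ref{th1} now applies and gives global existence, boundedness and \eqref{conv}.

These bounds are uniform in $\eta$. Indeed, while $t\le1$ and $\|u_\eta\|_\infty\le\|u_0\|_\infty+1$, Lemma \ref{heat} and \eqref{short} give
\begin{equation}\label{init}
\|u_\eta(t)-e^{t\Delta}u_0\|_\infty+\|w_\eta(t)\|_{W^{1,\infty}}\le\bar Ct^{\frac12-\frac n{2\sigma}},
\end{equation}
with $\bar C$ independent of $\eta$. So \eqref{init} holds on an interval $[0,t_0]$ independent of $\eta$. For $t\ge t_0$ we have $\|\nabla w_\eta\|_\infty\le\sqrt{\Lambda(t_0)}$. Thus $\|\nabla v_\eta\|_\sigma$ is uniformly bounded, and the constants in Lemma \ref{loc} and \eqref{conv} do not depend on $\eta$.

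It remains to pass to the limit by linear parabolic theory \cite{LSU,Lie}. Away from $t=0$ the fluxes $u_\eta S_\eta\nabla v_\eta$ are uniformly bounded. On compact subsets of $\bar\Om\times(0,\infty)$ we therefore have uniform bounds for $\nabla u_\eta$ in $L^2$, for $u_\eta$ in some $C^{\alpha,\alpha/2}$, and then for $v_\eta$ in $C^{2+\alpha,1+\alpha/2}$. A subsequence converges to a bounded weak solution $(u,v)$ of \eqref{a} which satisfies \eqref{conv}. By \eqref{init} it attains the data uniformly. Since $uS\nabla v$ is H\"older continuous for $t>0$, the gradient estimate for conormal problems gives $u\in C_{\rm loc}^{1+\alpha,(1+\alpha)/2}(\bar\Om\times(0,\infty))$, possibly with a smaller $\alpha$. Then $uS\nabla v$ has the same regularity, and Schauder theory shows that the solution is classical.
\end{proof}

\end{document}
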